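\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fl}{\mathrm{Fl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fraks}{\mathfrak{S}}

\title{A short proof of the squarefree classification\\ for unions of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

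\begin{document}
\maketitle

\begin{abstract}
Adams-Jessmore, Griffin, and Ryan recently classified the unions of Schubert varieties in the complete flag variety whose cohomology ideal in the coinvariant algebra is generated by squarefree monomials. Their answer consists of seven forbidden patterns and a gluing condition on simplicial complexes. We give a short, self-contained proof of the classification over an arbitrary field. The gluing condition is sufficient because the first few elementary symmetric polynomials form a regular sequence on each overlap. We show that it is necessary by splitting two explicit elements of the coinvariant ideal along a pair of monomial ideals.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\bK$ be a field, let $S=\bK[x_1,\dots,x_n]$, and let $I_n=(e_1,\dots,e_n)$, where $e_d$ is the elementary symmetric polynomial of degree $d$. Borel \cite{Borel} identified the cohomology of the complete flag variety $\fl_n$ with the \emph{coinvariant algebra} $R_n=S/I_n$. Restriction to a Schubert variety $X_w$ gives $H^*(X_w;\bK)\cong R_n/J_w$, where $J_w$ is spanned by the Schubert polynomials $\fraks_v$ with $v\not\le w$ in Bruhat order. For a union of Schubert varieties indexed by a Bruhat antichain $\calW\subseteq S_n$, the corresponding ideal is $J_\calW=\bigcap_{w\in\calW}J_w$.

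Gasharov and Reiner \cite{GR} found short lists of generators for $J_w$ when $X_w$ is defined by inclusions. Reiner, Woo, and Yong \cite{RWY} treated arbitrary $w$, and St.~Dizier and Yong \cite{SY} proved their minimality conjecture. Most recently, Adams-Jessmore, Griffin, and Ryan \cite{AGR} determined when $J_w$ and $J_\calW$ are generated by squarefree monomials. This article gives a simpler proof of their two main theorems.

The statements require some notation. Write $S_n(\calP)$ for the set of permutations that avoid every pattern in
\[
\calP=\{2143,\ 2341,\ 2413,\ 2431,\ 4123,\ 4213,\ 4231\}.
\]
A flag is written $V_\bullet$, and $E_\bullet$ is the standard flag. For $F\subseteq[n]$, put $x_F=\prod_{a\in F}x_a$. The \emph{Stanley--Reisner ideal} of a simplicial complex $\Delta$ on $[n]$ is $I_\Delta=(x_F:F\notin\Delta)$.

\begin{thmintro}[{\cite[Theorem A]{AGR}}]\label{thm:A}
The following conditions on a permutation $w\in S_n$ are equivalent.
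\begin{enumerate}
\item[\textup{(A1)}] \textup{(Algebraic)} Squarefree monomials generate the ideal $J_w$ of $R_n$.
\item[\textup{(A2)}] \textup{(Combinatorial)} $w$ lies in $S_n(\calP)$.
\item[\textup{(A3)}] \textup{(Geometric)} There are $i\le j$ such that, with $p=w^{-1}(i)$ and $q=w^{-1}(j)$, the variety $X_w$ consists of the flags satisfying
\begin{equation}\label{eq:inclusions}
V_h=E_h\ \text{ for $h<i$ and for $h\ge j$},\qquad E_i\subseteq V_p,\qquad V_{q-1}\subseteq E_{j-1}.
\end{equation}
\end{enumerate}
\end{thmintro}

The criterion for unions uses two definitions from \cite{AGR}.

\begin{definition}\label{def:Delta}
For $w\ne\id$, let $i=i(w)$ and $j=j(w)$ be the least and greatest numbers moved by $w$. For $w=\id$, take $i=j=1$. Put $p=p(w)=w^{-1}(i)$ and $q=q(w)=w^{-1}(j)$. The \emph{doubly pruned complex} of $w\in S_n(\calP)$ is
\[
\Delta_w=\{F\subseteq[i,j]:\ [i,p]\not\subseteq F\text{ and }[q,j]\not\subseteq F\}.
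\]
\end{definition}

\begin{definition}\label{def:prunable}
For an antichain $\calW\subseteq S_n(\calP)$, the family $\{\Delta_w:w\in\calW\}$ is \emph{prunable} if $\calW$ has an ordering $w_1,\dots,w_k$ in which, for each $r\ge2$,
\begin{enumerate}
\item[(a)] the complex $\Omega_r=\Delta_{w_r}\cap\bigcup_{t<r}\Delta_{w_t}$ is pure and has the same dimension as $\Delta_{w_r}$;
\item[(b)] every nonempty $T\subseteq[r-1]$ contains a $t$ with $\Delta_{w_r}\cap\bigcup_{s\in T}\Delta_{w_s}=\Delta_{w_r}\cap\Delta_{w_t}$.
\end{enumerate}
\end{definition}

Condition (b) says that the complexes $\Delta_{w_r}\cap\Delta_{w_t}$ with $t<r$ form a chain under inclusion.

\begin{thmintro}[{\cite[Theorem B]{AGR}}]\label{thm:B}
The following conditions on a Bruhat antichain $\calW\subseteq S_n$ are equivalent.
\begin{enumerate}
\item[\textup{(B1)}] \textup{(Algebraic)} Squarefree monomials generate the ideal $J_\calW$ of $R_n$.
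\item[\textup{(B2)}] \textup{(Cohomological)} $\calW\subseteq S_n(\calP)$, and in $S$ we have
\[
\bigcap_{w\in\calW}(I_n+I_{\Delta_w})=I_n+\bigcap_{w\in\calW}I_{\Delta_w}.
\]
\item[\textup{(B3)}] \textup{(Combinatorial)} $\calW\subseteq S_n(\calP)$, and $\{\Delta_w:w\in\calW\}$ is prunable.
\end{enumerate}
\end{thmintro}

The proof in \cite{AGR} is the only earlier one that we know of. Ours differs from it in four places.
\begin{itemize}
\item For (B3)$\Rightarrow$(B2), that paper compares monomial generators in nine cases, computes colon ideals in $R_n$, and proves that a map of Tor groups is onto \cite[Lemmas 3.4, 3.5, 5.11--5.14]{AGR}. We take the symmetric polynomials, in place of the monomials, as the regular sequence. One short lemma then does all of this work (Lemma~\ref{lem:glue}).
\item For (B2)$\Rightarrow$(B3), that paper treats pairs first, shows that (B2) passes to certain subsets of $\calW$, and inducts. We produce obstructions directly in $J_\calW$ by splitting elements of $I_n$; see \eqref{eq:split}.
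\item A single monomial that divides the staircase monomial (Lemma~\ref{lem:nonzero}) replaces both the membership lemmas \cite[Lemmas 3.1--3.3]{AGR} and the auxiliary permutations of \cite[Lemma 5.9]{AGR}.
\item We obtain the generators of $J_w$ directly, without essential sets or the presentation theorem of \cite{GR}.
\end{itemize}

Several ideas are taken over from \cite{AGR}, and all of them are reproved here. Lemmas~\ref{lem:patterns} and~\ref{lem:pure} and the ordering in Lemma~\ref{lem:list} correspond to Lemma 4.2, Proposition 6.4, and Corollary 4.11 there. Proposition~\ref{prop:avoid} is a condensed form of the divided difference argument in their Proposition 5.6, and Lemma~\ref{lem:dim} adapts their Lemma 5.8. Proposition~\ref{prop:presentation} is a special case of the results of \cite{GR}. The sequence $e_1,\dots,e_d$ in Lemma~\ref{lem:glue} is the universal system of parameters of Herzog--Moradi \cite{HM} and Adams--Reiner \cite{AR}. Theorems C and D of \cite{AGR}, on vertex decomposability and the Adams--Reiner conjecture, are separate results that we neither use nor discuss.

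\medskip
\textbf{Organization.}
Section~\ref{sec:background} states the standard facts that we use. Section~\ref{sec:ideals} contains three lemmas about monomial ideals modulo $I_n$, and Section~\ref{sec:complexes} describes the complexes $\Delta_w$ and their intersections. The two theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:example} computes the obstructions in two examples with $n=4$.

\section{Background}\label{sec:background}

From now on we identify $J_w$ and $J_\calW$ with their preimages in $S$. Thus (B1) says that $J_\calW$ is generated by $I_n$ and some squarefree monomials.

\subsection{Stanley--Reisner ideals and regular sequences}

Singletons are allowed to be nonfaces, and the complex $\{\varnothing\}$ has dimension $-1$. We have $I_{\Delta\cap\Delta'}=I_\Delta+I_{\Delta'}$ and $I_{\Delta\cup\Delta'}=I_\Delta\cap I_{\Delta'}$. Also, $e_d\in I_\Delta$ whenever $d>\dim\Delta+1$. If the minimal nonfaces of $\Delta$ are pairwise disjoint, then the facets are obtained from $[n]$ by removing one element of each minimal nonface. In that case $\Delta$ is pure and has $n-\dim\Delta-1$ minimal nonfaces.

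We need two facts about regular sequences \cite[Chapters 1 and 2]{BH}. First, if $n$ homogeneous polynomials of positive degree generate an ideal of finite codimension in $S$, then they form a regular sequence in any order. This applies to $e_1,\dots,e_n$, so $e_n\notin(e_1,\dots,e_{n-1})$. Second, the relations on a regular sequence $g_1,\dots,g_d$ are generated by the trivial relations $g_bg_a-g_ag_b=0$. Hence, if the sequence is regular on $S/I$, then
\begin{equation}\label{eq:regular}
(g_1,\dots,g_d)\cap I=(g_1,\dots,g_d)\,I.
\end{equation}
Indeed, if $\sum c_ag_a\in I$, we can alter the $c_a$ by trivial relations so that all of them lie in $I$.

\subsection{Flag varieties and Bruhat order}

Put $r_w(a,b)=\#\{h\le b:w(h)\le a\}$. Then
\[
X_w=\{V_\bullet\in\fl_n:\ \dim(E_a\cap V_b)\ge r_w(a,b)\text{ for all }a,b\}.
\]
The \emph{coordinate flag} of $v$ has $V_b$ spanned by the standard basis vectors numbered $v(1),\dots,v(b)$. It lies in $X_w$ exactly when $v\le w$ \cite[Chapter 10]{Fulton}. We write $s_a$ for the transposition of $a$ and $a+1$, and $w_0$ for the longest permutation. The \emph{subword property} says that $v\le w$ exactly when a given reduced word of $w$ has a subword that is a reduced word of $v$ \cite[Theorem 2.2.2]{BB}.

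\subsection{Schubert polynomials}

We refer to \cite{Macdonald} for the following. Let $\partial_af=(f-s_af)/(x_a-x_{a+1})$. A product of these operators along a word is zero if the word is not reduced. For a reduced word of $u$, the product depends only on $u$ and is denoted $\partial_u$. Each $\partial_u$ preserves $I_n$. The Schubert polynomials form a basis of $R_n$, and they are determined by $\fraks_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
\[
\partial_u\fraks_v=\begin{cases}\fraks_{vu^{-1}}&\text{if }\ell(vu^{-1})=\ell(v)-\ell(u),\\ 0&\text{otherwise.}\end{cases}
\]
The coefficient of $\fraks_u$ in the image of $f$ in $R_n$ is therefore the constant term $(\partial_uf)(0)$. In particular,
\begin{equation}\label{eq:member}
f\in J_w\quad\Longleftrightarrow\quad(\partial_uf)(0)=0\text{ for all }u\le w.
\end{equation}
Iterating the rule $\partial_a(fg)=(\partial_af)g+(s_af)\partial_ag$ and using the subword property gives
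\begin{equation}\label{eq:leibniz}
\partial_w(fg)\in\sum_{u\le w}S\cdot\partial_ug.
\end{equation}
The automorphism $\omega$ of $S$ with $\omega(x_a)=-x_{n+1-a}$ preserves $I_n$ and satisfies $\omega\partial_a=\partial_{n-a}\omega$. It follows that $\omega(\fraks_v)\equiv\fraks_{w_0vw_0}$ modulo $I_n$.

Finally, the Billey--Jockusch--Stanley formula \cite[Theorem 1.1]{BJS} states that
\begin{equation}\label{eq:BJS}
\fraks_v=\sum_{v=s_{a_1}\cdots s_{a_\ell}}\ \sum_{b_1\le\dots\le b_\ell}x_{b_1}\cdots x_{b_\ell}.
\end{equation}
The outer sum is over reduced words. The inner sum is over sequences with $1\le b_t\le a_t$ for all $t$, and with $b_t<b_{t+1}$ whenever $a_t<a_{t+1}$. In particular, $\fraks_{s_h}=x_1+\dots+x_h$, and $\fraks_{s_is_{i+1}\cdots s_p}=e_{p-i+1}(x_1,\dots,x_p)$ for $i\le p<n$.

\section{Ideals in coinvariant rings}\label{sec:ideals}

Three kinds of monomial ideals will occur. For $i\le p$ and $q\le j$ in $[n]$, and for $C\subseteq U\subseteq[n]$, set
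\begin{gather*}
A(i,p)=(x_1,\dots,x_{i-1},x_{[i,p]}),\qquad B(q,j)=(x_{[q,j]},x_{j+1},\dots,x_n),\\
Q(U,C)=(x_C)+(x_h:h\notin U).
\end{gather*}
In the notation of Definition~\ref{def:Delta}, we have $I_{\Delta_w}=A(i,p)+B(q,j)$.

\begin{lemma}\label{lem:AB}
Modulo $I_n$, the ideal $A(i,p)$ is generated by the $\fraks_v$ such that $v$ moves a number less than $i$ or $v^{-1}(i)>p$. Likewise, $B(q,j)$ is generated by the $\fraks_v$ such that $v$ moves a number greater than $j$ or $v^{-1}(j)<q$.
\end{lemma}

\begin{proof}
The second statement follows from the first by applying $\omega$.

If $v$ moves a number less than $i$, then each reduced word of $v$ has a letter less than $i$. By \eqref{eq:BJS}, we get $\fraks_v\in(x_1,\dots,x_{i-1})$. Suppose instead that $v^{-1}(i)>p$, and let $v=s_{a_1}\cdots s_{a_\ell}$ be reduced. Applying $s_{a_1},s_{a_2},\dots$ in turn carries $i$ past $p$, so $i,i+1,\dots,p$ is a subword of $a_1,\dots,a_\ell$. The corresponding $b_t$ in \eqref{eq:BJS} increase strictly and are at most $p$. Each monomial of $\fraks_v$ thus involves $p-i+1$ distinct variables among $x_1,\dots,x_p$, and so lies in $A(i,p)$.

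Conversely, the listed polynomials include $\fraks_{s_h}$ for $h<i$, and these generate $(x_1,\dots,x_{i-1})$. Modulo those variables, $x_{[i,p]}\equiv e_{p-i+1}(x_1,\dots,x_p)$. The latter lies in $I_n$ if $p=n$, and otherwise it is the listed polynomial $\fraks_{s_i\cdots s_p}$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $a$ and $b$ are distinct elements of $C\subseteq U$, then
\[
x_{U\setminus\{a\}}\,x_{C\setminus\{a,b\}}\notin I_n+Q(U,C).
\]
\end{lemma}

\begin{proof}
Multiply by $x_{U\setminus C}$ and set the variables outside $U$ equal to zero. Rename the remaining variables $x_1,\dots,x_m$, with $x_b$ and $x_a$ last, in that order. This sends $I_n+Q(U,C)$ into $I_m$, because $x_C$ becomes $e_m$. It sends the given monomial to $x_1^2\cdots x_{m-2}^2x_{m-1}$. This divides $x_1^{m-1}x_2^{m-2}\cdots x_{m-1}$, which is a basis element of $R_m$, and so it is not in $I_m$.
\end{proof}

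\begin{lemma}\label{lem:glue}
Let $\Delta$ and $\Delta'$ be simplicial complexes on $[n]$, and let $\Omega=\Delta\cap\Delta'$. If the minimal nonfaces of $\Omega$ are pairwise disjoint and $\dim\Omega=\dim\Delta'$, then
\[
(I_n+I_\Delta)\cap(I_n+I_{\Delta'})=I_n+I_{\Delta\cup\Delta'}.
\]
\end{lemma}

\begin{proof}
Put $d=\dim\Omega+1$ and $K=(e_1,\dots,e_d)$. Since $\dim\Delta'=d-1$, we have $I_n\subseteq K+I_{\Delta'}\subseteq K+I_\Omega$. The $n-d$ minimal generators of $I_\Omega$, followed by $e_1,\dots,e_d$, therefore form a regular sequence. By \eqref{eq:regular},
\[
K\cap I_\Omega=KI_\Omega=KI_\Delta+KI_{\Delta'}.
\]
Let $f$ lie in the left side of the asserted equality. After subtracting an element of $I_n$, we may assume that $f\in I_\Delta$. Write $f=g+h$ with $g\in K$ and $h\in I_{\Delta'}$. Then $g=f-h\in K\cap I_\Omega$, so $g=g_1+g_2$ with $g_1\in KI_\Delta$ and $g_2\in KI_{\Delta'}$. Now $g_1\in I_n$, and $f-g_1=g_2+h$ lies in $I_\Delta\cap I_{\Delta'}$. The opposite inclusion is clear.
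\end{proof}

\section{Doubly pruned simplicial complexes}\label{sec:complexes}

\subsection{Pattern avoidance and the complexes \texorpdfstring{$\Delta_w$}{Delta w}}

In this subsection, $i,j,p,q$ are attached to $w$ as in Definition~\ref{def:Delta}, except in Proposition~\ref{prop:presentation}.

\begin{lemma}\label{lem:patterns}
We have $w\in S_n(\calP)$ if and only if the letters $i+1,\dots,j-1$ occur in decreasing order in $w$.
\end{lemma}

\begin{proof}
The set $\calP$ consists of the elements of $S_4$ that do not begin with $1$, do not end with $4$, and have $2$ before $3$. By the first two properties, an occurrence of such a pattern lies in the block $w(i)\cdots w(j)$. By the third, its two middle values form an increasing pair in $[i+1,j-1]$.

Conversely, suppose that $w$ avoids $\calP$ and that $k$ precedes $l$ in $w$, where $i<k<l<j$. If $j$ preceded $i$, the letters $i,k,l,j$ would form a pattern in $\calP$. So $i$ precedes $j$, and $a=w(i)$ and $b=w(j)$ lie strictly between $i$ and $j$. Since $w$ avoids $2143$, each letter of the block to the left of $i$ exceeds each letter of the block to the right of $j$. Hence $a>b$, and either $k$ follows $i$ or $l$ precedes $j$. Conjugation by $w_0$ preserves $\calP$ and exchanges these alternatives, so assume that $l$ precedes $j$. If $b<k$, then $k,l,j,b$ is an occurrence of $2341$. Otherwise $k<b$, so $k$ follows $i$, and $a,i,k,b$ is an occurrence of $4123$. Both cases are contradictions.
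\end{proof}

\begin{lemma}\label{lem:inclusions}
If $w\in S_n(\calP)$, then $X_w$ is cut out by \eqref{eq:inclusions}.
\end{lemma}

\begin{proof}
The inclusions \eqref{eq:inclusions} are among the rank conditions of $w$. Conversely, suppose that $V_\bullet$ satisfies them. If $a$ or $b$ is outside $[i,j-1]$, then $\dim(E_a\cap V_b)=\min(a,b)\ge r_w(a,b)$. Let $a,b\in[i,j-1]$. Both $E_a$ and $V_b$ contain $E_{i-1}$, and they contain $E_i$ if $p\le b$. Both lie in $E_j$, and they lie in $E_{j-1}$ if $b<q$. Writing $\chi$ for the indicator of a statement, we obtain
\[
\dim(E_a\cap V_b)\ge\max\{\,i-1+\chi(p\le b),\ \ a+b-j+\chi(b<q)\,\}.
\]
If none of $i+1,\dots,a$ is among the first $b$ letters of $w$, then $r_w(a,b)$ is the first of these two numbers. Otherwise, by Lemma~\ref{lem:patterns}, all of $a+1,\dots,j-1$ are among the first $b$ letters. Then $r_w(a,b)=b-(j-1-a)-\chi(q\le b)$, which is the second number.
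\end{proof}

\begin{proposition}\label{prop:presentation}
If \textup{(A3)} holds for some $i\le j$, then $J_w=I_n+A(i,p)+B(q,j)$. In particular,
\begin{equation}\label{eq:presentation}
J_w=I_n+I_{\Delta_w}\qquad\text{for all }w\in S_n(\calP).
\end{equation}
\end{proposition}

\begin{proof}
Testing \eqref{eq:inclusions} on coordinate flags shows that $v\le w$ exactly when $v$ fixes every number outside $[i,j]$, $v^{-1}(i)\le p$, and $v^{-1}(j)\ge q$. Taking $v=w$ gives $p,q\in[i,j]$. The permutations $v\not\le w$ are thus the ones in the two lists of Lemma~\ref{lem:AB}, which proves the first claim. The second follows from Lemma~\ref{lem:inclusions}.
\end{proof}

\begin{lemma}\label{lem:faces}
If $w\in S_n(\calP)$ and $F\in\Delta_w$, then $x_F\notin J_w$.
\end{lemma}

\begin{proof}
If $w=\id$, then $F=\varnothing$ and the claim is clear. Otherwise $i<p$ and $p\ne q$. If $F$ omits an element $a$ of $[i,p]\cap[q,j]=[q,p]$, take $U=[i,j]$ and $C=[q,p]$. If not, then $F$ omits some $a\in[i,p]$ and some $c\in[q,j]\setminus[i,p]$, and we take $U=[i,j]\setminus\{c\}$ and $C=[i,p]$. In both cases $a\in C$, $|C|\ge2$, and $I_{\Delta_w}\subseteq Q(U,C)$. Since $x_F$ divides $x_{U\setminus\{a\}}$, the claim follows from Lemma~\ref{lem:nonzero} and \eqref{eq:presentation}.
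\end{proof}

\subsection{Intersections of doubly pruned complexes}

\begin{lemma}\label{lem:list}
An antichain $\calW\subseteq S_n(\calP)$ can be listed as $u_1,\dots,u_k$ so that the ideals $A_r=A(i(u_r),p(u_r))$ and $B_r=B(q(u_r),j(u_r))$ satisfy
\[
A_1\subsetneq A_2\subsetneq\dots\subsetneq A_k,\qquad B_1\supsetneq B_2\supsetneq\dots\supsetneq B_k.
\]
\end{lemma}

\begin{proof}
The ideals $A(i,p)$ form a chain, namely
\[
\cdots\subsetneq A(i,n)\subsetneq A(i,n-1)\subsetneq\dots\subsetneq A(i,i)\subsetneq A(i+1,n)\subsetneq\cdots,
\]
and by symmetry so do the ideals $B(q,j)$. If $A_r\subseteq A_s$ and $B_r\subseteq B_s$, then $J_{u_r}\subseteq J_{u_s}$ by \eqref{eq:presentation}. This gives $u_s\le u_r$, and hence $r=s$. So the two chains order $\calW$ strictly and in opposite directions.
\end{proof}

Write $\Delta_r=\Delta_{u_r}$. For $r<s$, the ideal of $\Delta_r\cap\Delta_s$ is $A_s+B_r$. Consequently
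\begin{equation}\label{eq:nested}
\Delta_{r'}\cap\Delta_{s'}\subseteq\Delta_r\cap\Delta_s\qquad\text{whenever }r'\le r<s\le s',
\end{equation}
and the next lemma applies to each of these intersections.

\begin{lemma}\label{lem:pure}
Suppose that $I_\Gamma=A(i,p)+B(q,j)$. If $i<q\le p<j$, then $\Gamma$ is not pure. In all other cases, the minimal nonfaces of $\Gamma$ are pairwise disjoint, and so $\Gamma$ is pure.
\end{lemma}

\begin{proof}
If $i<q\le p<j$, then $[i+1,j-1]$ and $[i,j]\setminus\{p\}$ are facets of different sizes. Now suppose that two distinct minimal nonfaces meet. They are incomparable, so neither is a singleton, and they must be $[i,p]$ and $[q,j]$. By minimality, both lie in $[i,j]$. As they meet and are incomparable, we get $i<q\le p<j$.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proofs}

The empty antichain satisfies (B1)--(B3) trivially, so we assume that $\calW\ne\varnothing$.

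\subsection{Squarefree generation implies pattern avoidance}

\begin{proposition}\label{prop:avoid}
If $\calW$ satisfies \textup{(B1)}, then $\calW\subseteq S_n(\calP)$.
\end{proposition}

\begin{proof}
Suppose that $w\in\calW$ does not avoid $\calP$, and put $i=i(w)$ and $j=j(w)$. By Lemma~\ref{lem:patterns}, some $h$ with $i<h<j-1$ precedes $h+1$ in $w$, so $s_hw>w$. Let $M$ be the set of polynomials with zero constant term in which $x_{i+1}$ and $x_{j-1}$ have the same coefficient. This is an ideal containing $I_n$. We claim that
\begin{equation}\label{eq:claim}
\partial_ux_F\in M\qquad\text{whenever }u\le w\text{ and }x_F\in J_w.
\end{equation}

The operator $\partial_a$ sends a squarefree monomial either to zero or, up to sign, to a divisor of it that involves neither $x_a$ nor $x_{a+1}$. So \eqref{eq:claim} can fail only if $\partial_ux_F$ is $\pm1$, $\pm x_{i+1}$, or $\pm x_{j-1}$. The first case is excluded by \eqref{eq:member}. Suppose that $\partial_ux_F=\pm x_{i+1}$. The letters of a reduced word of $u$ lie in $[i,j-1]$, because $u\le w$, and they differ from $i$ and $i+1$. Hence $s_i$ commutes with all the corresponding reflections. Since $w$ does not preserve $[1,i]$, the letter $i$ occurs in each reduced word of $w$. Adding one such occurrence to a reduced subword for $u$ gives a reduced subword for $s_iu$. Thus $s_iu\le w$ and $\partial_{s_iu}x_F=\mp1$, contrary to \eqref{eq:member}. The case $\pm x_{j-1}$ is the same, with $s_{j-1}$ in place of $s_i$. This proves \eqref{eq:claim}.

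By (B1), the ideal $J_\calW$ is generated by $I_n$ and squarefree monomials lying in $J_w$. So \eqref{eq:leibniz} and \eqref{eq:claim} give $\partial_wJ_\calW\subseteq M$. As $\calW$ is an antichain, $s_hw$ lies below none of its elements, and therefore $\fraks_{s_hw}\in J_\calW$. But $\partial_w\fraks_{s_hw}=\fraks_{s_h}=x_1+\dots+x_h$ involves $x_{i+1}$ and not $x_{j-1}$, so it is not in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:avoid} with $\calW=\{w\}$ gives (A1)$\Rightarrow$(A2). Lemma~\ref{lem:inclusions} gives (A2)$\Rightarrow$(A3), and Proposition~\ref{prop:presentation} gives (A3)$\Rightarrow$(A1).
\end{proof}

\subsection{Squarefree generation is equivalent to ideal equality}

For $\calW\subseteq S_n(\calP)$, put $\Delta_\calW=\bigcup_{w\in\calW}\Delta_w$. By \eqref{eq:presentation}, the equality in (B2) reads
\[
J_\calW=I_n+I_{\Delta_\calW}.
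\]

\begin{proof}[Proof that \textup{(B1)} and \textup{(B2)} are equivalent]
The displayed equality shows that (B2) implies (B1). Conversely, assume (B1). Then $\calW\subseteq S_n(\calP)$ by Proposition~\ref{prop:avoid}. By Lemma~\ref{lem:faces}, each squarefree monomial in $J_\calW$ lies in $I_{\Delta_w}$ for every $w\in\calW$. Hence $J_\calW\subseteq I_n+I_{\Delta_\calW}$, and the opposite inclusion always holds.
\end{proof}

\subsection{Ideal equality implies prunable}

Assume (B2) throughout this subsection, and list $\calW$ as in Lemma~\ref{lem:list}. Fix $1\le r<k$ and let $\Gamma_r=\Delta_r\cap\Delta_{r+1}$, so that $I_{\Gamma_r}=A_{r+1}+B_r$.

For $g\in I_n\cap I_{\Gamma_r}$, let $g^A$ be the sum of those terms of $g$ that lie in $A_{r+1}$. The other terms lie in $B_r$, so $g^A\in I_n+B_r$. Now $A_{r+1}\subseteq J_{u_s}$ for $s>r$, and $I_n+B_r\subseteq J_{u_s}$ for $s\le r$. Therefore
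\begin{equation}\label{eq:split}
g^A\in J_\calW=I_n+I_{\Delta_\calW}.
\end{equation}
Each of the next two lemmas comes from one choice of $g$.

\begin{lemma}\label{lem:purity}
The complex $\Gamma_r$ is pure.
\end{lemma}

\begin{proof}
Write $A_{r+1}=A(i,p)$ and $B_r=B(q,j)$. If $\Gamma_r$ is not pure, then $i<q\le p<j$ by Lemma~\ref{lem:pure}. Put $U=[i,j]$ and $C=[q-1,p+1]$. Since the inclusions in Lemma~\ref{lem:list} are strict, $A_r\subseteq A(i,p+1)$ and $B_{r+1}\subseteq B(q-1,j)$. Hence
\[
I_{\Delta_\calW}\subseteq(A_r+B_r)\cap(A_{r+1}+B_{r+1})\subseteq Q(U,[q,p+1])\cap Q(U,[q-1,p])=Q(U,C).
\]

Take $g=x_{[q,p]}\,e_{j-i}\in I_n$. The terms of $g$ that involve a variable outside $U$ lie in both $I_{\Gamma_r}$ and $Q(U,C)$. The remaining terms are $x_{[q,p]}\,x_{U\setminus\{a\}}$ for $a\in U$. Such a term lies in $A(i,p)$ exactly when $a\ge q$, and it lies in $B(q,j)$ when $a<q$. So $g\in I_{\Gamma_r}$. Only the terms with $a=q-1$ and $a=p+1$ survive modulo $Q(U,C)$, and only the second of these belongs to $g^A$. Thus \eqref{eq:split} gives
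\[
x_{[q,p]}\,x_{U\setminus\{p+1\}}\in I_n+Q(U,C).
\]
This contradicts Lemma~\ref{lem:nonzero} with $a=p+1$ and $b=q-1$.
\end{proof}

\begin{lemma}\label{lem:dim}
If $s\le r<t$, then $\dim\Gamma_r\ge\min\{\dim\Delta_s,\dim\Delta_t\}$.
\end{lemma}

\begin{proof}
Put $d=\dim\Gamma_r+2$, and suppose that there are faces $F\in\Delta_s$ and $G\in\Delta_t$ with $d$ elements each. Take $g=e_d$, which lies in $I_n\cap I_{\Gamma_r}$. By \eqref{eq:split} and homogeneity, there is a scalar $c$ with
\[
g^A-c\,e_d\in(e_1,\dots,e_{d-1})+I_{\Delta_\calW}.
\]
Setting the variables outside $F$ to zero kills $I_{\Delta_\calW}$ and $B_r\subseteq I_{\Delta_s}$, so it turns $g^A$ into $e_d$. Setting the variables outside $G$ to zero kills $I_{\Delta_\calW}$ and $A_{r+1}\subseteq I_{\Delta_t}$, so it turns $g^A$ into $0$. Since $e_d\notin(e_1,\dots,e_{d-1})$ in $d$ variables, the first substitution gives $c=1$ and the second gives $c=0$, a contradiction.
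\end{proof}

\begin{proof}[Proof that \textup{(B2)} implies \textup{(B3)}]
Choose $m$ with $\dim\Delta_m$ as large as possible, and order $\calW$ as
\[
u_m,\ u_{m+1},\ \dots,\ u_k,\ u_{m-1},\ u_{m-2},\ \dots,\ u_1.
\]
The predecessors of $u_s$ are $u_m,\dots,u_{s-1}$ if $s>m$, and they are $u_{s+1},\dots,u_k$ if $s<m$. By \eqref{eq:nested}, the intersections of $\Delta_s$ with the complexes of its predecessors form a chain, which is condition (b). The largest member of this chain is $\Gamma_{s-1}$ if $s>m$, and it is $\Gamma_s$ if $s<m$. This subcomplex of $\Delta_s$ is pure by Lemma~\ref{lem:purity}. By Lemma~\ref{lem:dim}, its dimension is at least $\min\{\dim\Delta_m,\dim\Delta_s\}=\dim\Delta_s$. This is condition (a).
\end{proof}

\subsection{Prunable implies ideal equality}

\begin{proof}[Proof that \textup{(B3)} implies \textup{(B2)}]
Let $w_1,\dots,w_k$ be an ordering as in Definition~\ref{def:prunable}, and let $r\ge2$. By (b), we have $\Omega_r=\Delta_{w_r}\cap\Delta_{w_t}$ for some $t<r$, so Lemma~\ref{lem:pure} applies to $\Omega_r$. By (a), this complex is pure, and hence its minimal nonfaces are pairwise disjoint. It also has the dimension of $\Delta_{w_r}$. Lemma~\ref{lem:glue} now gives
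\[
\Big(I_n+\bigcap_{t<r}I_{\Delta_{w_t}}\Big)\cap\big(I_n+I_{\Delta_{w_r}}\big)=I_n+\bigcap_{t\le r}I_{\Delta_{w_t}}.
\]
Applying this for $r=2,\dots,k$ yields (B2). This completes the proof of Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}
The construction of the ordering above used only the conclusions of Lemmas~\ref{lem:purity} and~\ref{lem:dim}. So an antichain in $S_n(\calP)$ satisfies (B1)--(B3) exactly when these conclusions hold for the $k-1$ complexes $\Gamma_r$. No search over orderings is needed.
\end{remark}

\section{An example: The two obstructions for \texorpdfstring{$n=4$}{n=4}}\label{sec:example}

The introduction of \cite{AGR} gives two antichains in $S_4(\calP)$ that are not prunable. They illustrate our two choices of $g$.

\begin{example}
Let $u_1=2134$ and $u_2=1243$. Then $A_2=(x_1,x_2,x_3x_4)$ and $B_1=(x_1x_2,x_3,x_4)$. Thus $\Gamma_1=\{\varnothing\}$, although $\Delta_1$ and $\Delta_2$ have dimension $0$. Splitting $g=e_1$ gives $g^A=x_1+x_2\in J_\calW$. The linear forms in $I_4+I_{\Delta_\calW}$ are the multiples of $e_1$, so (B2) fails.
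\end{example}

\begin{example}
Let $u_1=3241$ and $u_2=3412$. Then $A_2=(x_1x_2x_3)$ and $B_1=(x_3x_4)$, so $\Gamma_1$ is not pure. Splitting $g=x_3e_3$ gives $g^A=x_1x_2x_3^2+e_4$, and hence $x_1x_2x_3^2\in J_\calW$. Here $I_{\Delta_\calW}=(x_2x_3x_4)$, and multiplication by $x_1$ annihilates this ideal in $R_4$. It does not annihilate $x_1x_2x_3^2$, since $x_1^2x_2x_3^2$ divides the permuted staircase monomial $x_1^3x_3^2x_2$. Again (B2) fails.
\end{example}

\end{document}
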